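\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[defin]{Remark}
\newtheorem{ex}[defin]{Example}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\X{\mathcal{X}}
\def\U{\mathcal{U}}
\def\m{\mathfrak{m}}
\def\Mbar{\overline{\mathcal{M}}_g}
\def\Spec{\operatorname{Spec}}
\def\Card{\operatorname{Card}}
\def\Gal{\operatorname{Gal}}
\def\Aut{\operatorname{Aut}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator*{\lcm}{lcm}

\begin{document}
\title{On the stability degree and the monodromy groups of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
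\maketitle

\begin{abstract}
For a curve $X$ of genus $g\geq 2$ over a number field, let $d(X)$ be the least degree of an extension over which $X$ has stable reduction. We prove that the values of $d(X)$ are exactly the divisors of the Minkowski number $M(2g)$. We also determine the finite monodromy groups of curves in mixed characteristic: a group of automorphisms of a stable curve in characteristic $p$ occurs if and only if it has a normal $p$-subgroup with cyclic quotient of order prime to $p$. Both results come from a lifting theorem for wild Galois actions on smooth Deligne--Mumford stacks. It gives more generally the optimal degree in the valuative criterion for smooth proper quotient stacks over $\Z$.
\end{abstract}

\section{Introduction}

By the theorem of Deligne and Mumford \cite{DM}, a curve of genus $g\geq 2$ over a number field has stable reduction after a finite extension of the ground field. Here curves are smooth, projective and geometrically connected unless they are called stable or nodal. We ask how large this extension has to be.

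\begin{defin}
For a curve $X$ of genus $g\geq 2$ over a number field $F$, put
$$d(X)=\min\{[F':F] \mid X_{F'} \text{ has stable reduction at every finite place}\}.$$
The Minkowski number $M(2g)$ is
$$M(2g)=\prod_p p^{r(g,p)},\qquad r(g,p)=\sum_{i\geq 0}\Big\lfloor \frac{2g}{p^i(p-1)}\Big\rfloor .$$
\end{defin}

Our first result is the optimal form of the stable reduction theorem over number fields.

\begin{theo}\label{degree}
Let $g\geq 2$. The integers $d(X)$, for $X$ a curve of genus $g$ over a number field, are exactly the divisors of $M(2g)$. Given such a divisor $d$ and a number field $E$, there is a curve $X$ of genus $g$ over a finite extension of $E$ with $d(X)=d$ and with good reduction at every place not dividing $d$.
\end{theo}

The corresponding degree $d(A)$ for an abelian variety $A$ of dimension $g$ was studied by Philip. Using the bounds of Silverberg and Zarhin \cite{SZ}, he proved in \cite{Ph1} that $d(A)$ divides $M(2g)$, and he reached the value $M(2g)/2^{g-1}$. He obtained the optimal bound in \cite{Ph2}, by a deformation argument based on Fontaine's $\varphi$-modules. His survey \cite{Ph3} describes the work on the characterization of the finite monodromy groups of abelian varieties. A curve and its Jacobian have the same degree by \cite[Theorem 2.4]{DM}, so the divisibility $d(X)\mid M(2g)$ is known. The new part of Theorem \ref{degree} is the existence statement. It contains the optimality of $M(2g)$ for abelian varieties. It does not follow from it, since for $g\geq 4$ the Jacobians have positive codimension in the moduli space.

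The degree $d(X)$ is governed by local groups. Let $X$ be a curve over a finite extension $K$ of $\Q_p$, with geometric stable reduction $Y$. The inertia group of $K$ acts on $Y$ through a subgroup $\Phi_X\subset\Aut Y$, the \emph{finite monodromy group} of $X$. Like every finite quotient of an inertia group, $\Phi_X$ is a \emph{ramification group at $p$}: it has a normal $p$-subgroup with cyclic quotient of order prime to $p$. We show that there is no other restriction. We write $e(K)$ for the absolute ramification index of $K$.

\begin{theo}\label{groups}
Let $Y$ be a stable curve of genus $g\geq 2$ over $\overline{\F}_p$ and let $G\subset\Aut Y$ be a subgroup. There is a curve $X$ over a finite extension $K$ of $\Q_p$ with geometric stable reduction $Y$ and $\Phi_X=G$ if and only if $G$ is a ramification group at $p$.

In that case there are a power $q$ of $p$ and an integer $e_0$ such that $X$ exists over every $K$ whose residue field contains $\F_q$ and which satisfies $e(K)\geq e_0$. In particular $K$ can be taken tamely ramified over $\Q_p$.
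\end{theo}

Finitely many such pairs $(Y,G)$ can also be imposed on a single curve over a number field, with good reduction elsewhere (Theorem \ref{grunwald}).

In equal characteristic the analogue of Theorem \ref{groups} can be proved by twisting $Y$ and smoothing. This is not available in mixed characteristic, because the pair $(Y,G)$ usually does not lift to characteristic $0$. Lehr and Matignon asked whether the wild monodromy of $p$-cyclic covers of $\PP^1$ can be as large as the automorphisms of the special fiber allow (\cite{LM} and \cite[Question 6.17]{Pb}). Explicit equations have given a positive answer in genus $2$ with $p=2$ and for the Artin--Schreier curves $w^p-w=tR(t)$ with $R$ additive \cite{LM,CM,Ch}. Theorem \ref{groups} gives maximal wild monodromy for every stable curve, provided the lifting is not required to be a $p$-cyclic cover.

The proofs use little about curves. Let $\X$ be a smooth proper Deligne--Mumford stack over $\Z$ of the form $[H/\GL_N]$, where $H$ is quasi-projective over $\Z$ and $H_\Q$ is geometrically irreducible. For a point $\xi$ of $\X$ over a number field $F$, let $d(\xi)$ be the least degree of an extension $F'/F$ such that $\xi$ extends to the ring of integers of every non-archimedean completion of $F'$. Let $\mu(\X)$ be the least common multiple of the orders of the automorphism groups of the geometric points of $\X$, in all characteristics.

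\begin{theo}\label{stacks}
Let $\U\subset\X$ be an open substack which surjects onto $\Spec\Z$. The integers $d(\xi)$, for $\xi$ a point of $\U$ over a number field, are exactly the divisors of $\mu(\X)$.
\end{theo}

The Minkowski number appears for curves because $\mu(\Mbar)=M(2g)$.

The paper is organized as follows. Section \ref{s2} attaches monodromy groups to the points of $\X$. It extends to them the local constancy and the formula for $d(A)$ proved in \cite{Ph1}.

Section \ref{s3} contains the main step. Let $L/K$ be a Galois extension with group $G$, and let $G$ act on a point $x$ in characteristic $p$. We do not try to lift this action to an action by automorphisms. We lift it to a descent datum from $\OO_L$, which amounts to finding a fixed point of a semilinear action of $G$ on the deformation space of $x$. The origin is fixed modulo $p$, and an averaging process turns it into a fixed point when the trace ideal of $L/K$ is large compared with $p\OO_K$. Deligne's theory of close fields \cite{De} provides such extensions for every ramification group.

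In Section \ref{s4} we pass to number fields with a theorem of Moret-Bailly \cite{MB} and construct stable curves with the required automorphisms.

The averaging is a non-archimedean version of the center of mass method of Grove and Karcher \cite{GK}, with the weights that occur in the additive form of Hilbert's Theorem 90. Describing points of stacks by equivariant $\OO_L$-points is standard. See Yasuda \cite{Ya} for wild stacks in equal characteristic, and Bresciani and Vistoli \cite{BV} for the valuative criterion in the tame case. The wreath products of Section \ref{s4} go back to Minkowski and are also used in \cite{Ph0}. Konstantinou \cite{Ko} has recently smoothed nodal curves over $p$-adic fields to obtain Jacobians with irreducible Tate modules.

We make no claim over a fixed number field. We also leave open whether the condition on $e(K)$ in Theorem \ref{groups} can be removed.

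\section{Monodromy groups and $d(\xi)$}\label{s2}

From now on $\X=[H/\GL_N]$ and $\U$ are as in Theorem \ref{stacks}, and $H^\circ\subset H$ is the inverse image of $\U$. The main example is $\X=\Mbar$ and $\U=\mathcal M_g$. In that case $N=5g-5$ and $H$ classifies stable curves with a basis of $H^0(\omega^{\otimes 3})$. It is a $\mathbf G_m$-torsor over the tricanonical Hilbert scheme, and the hypotheses hold by \cite{DM}.

The diagonal of $\X$ is finite and unramified. This has two consequences.
\begin{itemize}
\item[(A)] An isomorphism between the generic fibers of two objects of $\X$ over a discrete valuation ring extends uniquely to the ring.
\item[(B)] Two isomorphisms between objects of $\X$ over a connected scheme are equal if they agree at one point.
\end{itemize}
For a ring homomorphism $f$ we write $f_*$ for base change along $f$. If a finite group $G$ acts on a ring $R$, a \emph{$G$-structure} on $x\in\X(R)$ is a family of isomorphisms $\alpha_\sigma\colon\sigma_*x\to x$ with $\alpha_{\sigma\tau}=\alpha_\sigma\circ\sigma_*\alpha_\tau$. When $G$ acts trivially on $R$, this is a homomorphism $G\to\Aut x$.

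\subsection{The local situation}

By a \emph{$p$-adic field} we mean a complete discretely valued field $K$ of characteristic $0$ whose residue field $k_K$ is perfect of characteristic $p$. We denote by $\OO_K$, $\m_K$ and $I_K$ its ring of integers, its maximal ideal and its absolute inertia group.

Let $\xi\in\X(K)$. By properness there is a finite Galois extension $L/K$, with group $G$, such that $\xi_L$ extends to an object $\tilde\xi\in\X(\OO_L)$. By (A) the descent datum of $\xi_L$ extends to a $G$-structure on $\tilde\xi$. It induces a $G$-structure $\alpha$ on the special fiber $x\in\X(k_L)$. We call $(x,\alpha)$ the \emph{reduction of $\xi$ over $L$}.

Inertia acts trivially on $k_L$, so $\alpha$ defines a homomorphism $I_K\to\Aut x$. Its image $\Phi_\xi$ is the \emph{finite monodromy group} of $\xi$. Its kernel $I_\xi$ is normal in the absolute Galois group of $K$. Neither depends on $L$, and for a curve $X$ we recover $\Phi_X$.

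We first put coordinates on the liftings of a reduction. Let a finite group $G$ act on a $p$-adic field $L$, preserving the valuation but not necessarily faithfully. Let $x\in\X(k_L)$ have a $G$-structure $\alpha$. Let $D$ be the set of isomorphism classes of pairs $(\eta,\iota)$, where $\eta\in\X(\OO_L)$ and $\iota$ is an isomorphism from the special fiber of $\eta$ to $x$. The group $G$ acts on $D$ by
$$\sigma\cdot(\eta,\iota)=(\sigma_*\eta,\ \alpha_\sigma\circ\sigma_*\iota).$$
We write $W\subset\OO_L$ for the ring of Witt vectors of $k_L$.

\begin{lem}\label{coord}
The class of $(\eta,\iota)$ is fixed by $G$ if and only if $\alpha$ lifts to a $G$-structure on $\eta$. Moreover there is a bijection $D\simeq\m_L^{\oplus n}$ under which
$$\sigma\cdot a=f_\sigma(\sigma a),\qquad f_\sigma\in W[[t_1,\dots,t_n]]^{\oplus n},\qquad f_\sigma(0)\equiv 0 \bmod p.$$
If $\sigma$ acts trivially on $k_L$ and $\alpha_\sigma$ is the identity, then $f_\sigma(t)=t$.
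\end{lem}

\begin{proof}
The class is fixed exactly when each $\alpha_\sigma$ lifts to an isomorphism $\sigma_*\eta\to\eta$. By (B) these lifts are unique and satisfy the cocycle condition.

As $\X$ is a smooth Deligne--Mumford stack, $x$ has a universal deformation $(\eta^u,\iota^u)$ over a ring $R=W[[t_1,\dots,t_n]]$. For curves this is \cite[\S1]{DM}. The elements of $D$ thus correspond to the evaluation maps $\mathrm{ev}_a\colon R\to\OO_L$ with $a\in\m_L^{\oplus n}$.

Let $\tilde\sigma$ be the automorphism of $R$ which acts as $\sigma$ on the coefficients and fixes the $t_i$. The pair $(\tilde\sigma_*\eta^u,\alpha_\sigma\circ\sigma_*\iota^u)$ is a deformation of $x$ over $R$. It is classified by a local $W$-endomorphism $t\mapsto f_\sigma(t)$ of $R$, and locality means that $f_\sigma(0)\equiv0\bmod p$. The formula for the action follows from the identity $\sigma\circ\mathrm{ev}_a=\mathrm{ev}_{\sigma a}\circ\tilde\sigma$. Under the assumptions of the last assertion, $\tilde\sigma$ is the identity and this deformation is the universal one.
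\end{proof}

\begin{lem}\label{criterion}
Let $\xi\in\X(K)$ and let $K'/K$ be a finite extension. Then $\xi_{K'}$ extends to $\OO_{K'}$ if and only if $I_{K'}\subset I_\xi$.
\end{lem}

\begin{proof}
The monodromy action of $\xi_{K'}$ is the restriction of that of $\xi$, so we may assume $K'=K$. If $\xi$ extends to $\OO_K$, taking $L=K$ shows that $\Phi_\xi$ is trivial.

Conversely, suppose that $\Phi_\xi$ is trivial. Take $L$ and $\tilde\xi$ as above, let $I$ be the inertia subgroup of $\Gal(L/K)$ and put $L_0=L^I$. The point $a\in\m_L^{\oplus n}$ which represents $\tilde\xi$ is fixed, and $f_\sigma(t)=t$ for $\sigma\in I$. Hence the coordinates of $a$ lie in $L_0$, and $\tilde\xi$ is the base change of an object $\eta_0\in\X(\OO_{L_0})$.

The two resulting $I$-structures on $\tilde\xi$ are trivial on the special fiber, so they agree by (B). By Galois descent the generic fiber of $\eta_0$ is $\xi_{L_0}$. By (A) the object $\eta_0$ has a $\Gal(L_0/K)$-structure, and it descends because $\OO_{L_0}$ is étale over $\OO_K$.
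\end{proof}

Torsors under $\GL_N$ over a local ring are trivial. Over such a ring the objects of $\X$ are therefore given by points of $H$, and the isomorphisms by matrices carrying one point to another. We speak of the reduction of a point of $H(K)$ to mean that of its image in $\X(K)$.

\begin{lem}\label{constant}
Suppose that $z\in H(K)$ has reduction $(x,\alpha)$ over $L$. Then so has every point of $H(K)$ close enough to $z$.
\end{lem}

\begin{proof}
There is $h\in\GL_N(L)$ with $hz\in H(\OO_L)$. The $G$-structure on this extension is given by the matrices $h\,\sigma(h)^{-1}$, which carry $\sigma(hz)$ to $hz$. They lie in $\GL_N(\OO_L)$ by (A). If $z'\in H(K)$ is close to $z$, then $hz'$ lies in $H(\OO_L)$ and has the same image in $H(k_L)$ as $hz$. Its $G$-structure is given by the same matrices.
\end{proof}

\subsection{The global situation}

Let $F$ be a number field and $\xi\in\X(F)$. For a finite place $v$ we write $\Phi_{\xi,v}$ for the monodromy group of $\xi_{F_v}$. It is trivial for almost all $v$. The following statement and its proof are those of \cite[Lemma 2.1 and Theorem 2.4]{Ph1}, transposed to $\X$.

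\begin{prop}\label{lcm}
We have $d(\xi)=\lcm_v\Card\Phi_{\xi,v}$. In particular $d(\xi)$ divides $\mu(\X)$.
\end{prop}

\begin{proof}
Let $d$ be the least common multiple. Suppose that $\xi$ extends at all finite places of $F'$. By Lemma \ref{criterion}, the order of $\Phi_{\xi,v}$ divides the ramification index of every place of $F'$ above $v$. So it divides $[F':F]$, and $d$ divides $[F':F]$.

Conversely, let $v$ be a place with $\Phi_{\xi,v}\neq1$, and put $K=F_v$. The group $\Gal(\overline K/K)/I_{\xi_K}$ is an extension of $\widehat\Z$ by $\Phi_{\xi,v}$, and a lift of Frobenius splits it. The fixed field of this splitting has degree $\Card\Phi_{\xi,v}$ and inertia group $I_{\xi_K}$. A suitable unramified extension of it has degree $d$ over $F_v$ and the same inertia group.

By weak approximation and Krasner's lemma, there is an extension $F'/F$ of degree $d$ such that $F'\otimes_FF_v$ is this field for each of the finitely many $v$ concerned. By Lemma \ref{criterion}, $\xi$ extends at all finite places of $F'$.
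\end{proof}

\section{Some liftings of wild Galois actions}\label{s3}

\subsection{From approximate fixed points to liftings}

We write $v$ for the valuation of a $p$-adic field $L$. The valuation of a vector is the least valuation of its coordinates, and $O(\gamma)$ stands for a vector of valuation at least $\gamma$.

\begin{lem}\label{average}
Let a finite group $G$ act on $L$, preserving $v$. Suppose that $G$ acts on the set $\m_L^{\oplus n}$ by $\sigma\cdot a=f_\sigma(\sigma a)$, with $f_\sigma\in\OO_L[[t_1,\dots,t_n]]^{\oplus n}$. Let $\theta\in\OO_L$ be such that $\tau=\sum_{\sigma\in G}\sigma\theta$ is nonzero. If some $a\in\m_L^{\oplus n}$ satisfies
$$v(\sigma\cdot a-a)>2v(\tau)\quad\text{for all }\sigma\in G,$$
then $G$ has a fixed point in $\m_L^{\oplus n}$.
\end{lem}

\begin{proof}
Put $u=v(\tau)$ and $w_\sigma=\sigma(\theta)/\tau$. Since $\tau$ is invariant, we have
$$\sum_\sigma w_\sigma=1,\qquad s(w_\sigma)=w_{s\sigma}\quad (s\in G),\qquad v(w_\sigma)\geq-u.$$
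Put $\delta_\sigma=\sigma\cdot a-a$ and $\gamma=\min_\sigma v(\delta_\sigma)$, so that $\gamma>2u$. Consider
$$b=\sum_\sigma w_\sigma\,(\sigma\cdot a)=a+\sum_\sigma w_\sigma\delta_\sigma .$$
We have $v(b-a)\geq\gamma-u>0$, so $b\in\m_L^{\oplus n}$.

Fix $s\in G$ and let $J$ be the Jacobian matrix of $f_s$ at the point $sa$. For $\delta\in\m_L^{\oplus n}$, Taylor's formula gives
\begin{equation}\label{taylor}
s\cdot(a+\delta)=s\cdot a+J\,s(\delta)+O(2v(\delta)).
\end{equation}
Taking $\delta=b-a$ we obtain
$$s\cdot b=s\cdot a+\sum_\sigma w_{s\sigma}J\,s(\delta_\sigma)+O(2\gamma-2u).$$
Taking $\delta=\delta_\sigma$ in (\ref{taylor}) we obtain $(s\sigma)\cdot a=s\cdot a+J\,s(\delta_\sigma)+O(2\gamma)$. Multiplying by $w_{s\sigma}$ and summing over $\sigma$ yields
$$b=s\cdot a+\sum_\sigma w_{s\sigma}J\,s(\delta_\sigma)+O(2\gamma-u).$$
Hence $v(s\cdot b-b)\geq2\gamma-2u$ for all $s$.

Replacing $a$ by $b$ therefore at least doubles the positive number $\gamma-2u$, and it moves the point by $O(\gamma-u)$. The iterates converge in $\m_L^{\oplus n}$, and their limit is fixed by continuity.
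\end{proof}

For a finite Galois extension $L/K$ of $p$-adic fields, define the integer $c(L/K)\geq0$ by
$$\operatorname{Tr}_{L/K}(\OO_L)=\m_K^{c(L/K)}.$$
If the different is $\m_L^{\Delta}$, then $c(L/K)=\lfloor\Delta/e(L/K)\rfloor$ by \cite[III, Proposition 7]{Se1}. In particular $c(L/K)=0$ when $L/K$ is tame.

\begin{theo}\label{lifting}
Let $L/K$ be a finite Galois extension of $p$-adic fields, with group $G$, such that
$$2\,c(L/K)<e(K).$$
Let $x\in\X(k_L)$ and let $\alpha$ be any $G$-structure on $x$. Then the points of $H^\circ(K)$ which have reduction $(x,\alpha)$ over $L$ form a nonempty open set.
\end{theo}

\begin{proof}
Choose $\theta\in\OO_L$ whose trace $\tau$ generates $\m_K^{c(L/K)}$. In the coordinates of Lemma \ref{coord}, the origin satisfies
$$v(\sigma\cdot0-0)=v(f_\sigma(0))\geq v(p)>2v(\tau).$$
By Lemma \ref{average} there is a fixed point in $D$. Thus $(x,\alpha)$ lifts to an object $\eta\in\X(\OO_L)$ with a $G$-structure. The generic fiber of $\eta$ descends to an object of $\X(K)$, which comes from a point of $H(K)$. This point has reduction $(x,\alpha)$ over $L$.

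By Lemma \ref{constant}, the set of points of $H(K)$ with this reduction is open. Since $H_K$ is smooth and irreducible, a nonempty open subset of $H(K)$ is Zariski dense, so it meets $H^\circ(K)$.
\end{proof}

For $\X=\Mbar$ the theorem says the following. Under the stated inequality, every stable curve over $k_L$ with a semilinear action of $\Gal(L/K)$ is the stable reduction, with its Galois action, of a smooth curve over $K$. For general $\X$ some hypothesis on $L/K$ is necessary.

\begin{ex}
Let $\X$ be the quotient of $\PP^1_\Z$ by the constant group $\Z/2\Z$ acting by $t\mapsto-t$. Take $K=\Q_2$ and $L=\Q_2(\sqrt2)$, so that $c(L/K)=e(K)=1$. The point $t=1$ over $\F_2$ has automorphism group $\Z/2\Z$, which we identify with $\Gal(L/K)=\{1,\sigma\}$. A lifting of this structure would be an element $a\in1+\m_L$ with $\sigma a=-a$. Such an element would lie in $\sqrt2\,\Q_2$, which contains no unit.
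\end{ex}

\subsection{The case of a ramification group}

To apply Theorem \ref{lifting} we need extensions with a given group for which $c(L/K)$ stays bounded as $e(K)$ grows. We find them in equal characteristic. The next lemma is well known, and we include a proof for completeness.

\begin{lem}\label{equal}
Let $G$ be a ramification group at $p$. For some power $q$ of $p$, the field $\F_q((u))$ has a totally ramified Galois extension with group $G$.
\end{lem}

\begin{proof}
Let $P$ be the normal Sylow $p$-subgroup of $G$, and let $C=G/P$, of order $m$. Put $K_0=\overline{\F}_p((u))$ and $K_1=\overline{\F}_p((w))$ with $w^m=u$, so that $\Gal(K_1/K_0)\simeq C$. Let $(\Z/p\Z)^r$ be the Frattini quotient of $P$. Choose distinct positive integers $n_{ij}$ prime to $p$, for $1\leq i\leq r$ and $1\leq j\leq m$, with $n_{ij}\equiv j\bmod m$. Put
$$b_i=\sum_jw^{-n_{ij}}.$$
By the Vandermonde determinant, the $rm$ conjugates of the $b_i$ over $K_0$ are linearly independent over $\overline{\F}_p$. All their exponents are negative and prime to $p$, so their Artin--Schreier classes are independent over $\F_p$.

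The Galois group of the maximal $p$-extension of $K_1$ is a free pro-$p$ group \cite[II, \S2.2]{Se2}. Hence the surjection onto $(\Z/p\Z)^r$ defined by the $b_i$ lifts to $P$. The lift is surjective and defines a $P$-extension $K_2/K_1$. The compositum of the $m$ conjugates of $K_2$ has group $P^m$ over $K_1$, because its group surjects onto the Frattini quotient of $P^m$.

By the Kaloujnine--Krasner embedding theorem, the group of this compositum over $K_0$ embeds in $P\wr C$. Having the same order, it is equal to $P\wr C$. By the same theorem $G$ embeds in $P\wr C$. The fixed field of $G$ is a finite extension of $K_0$, and so is isomorphic to $K_0$.

Thus $\overline{\F}_p((u))$ has a Galois extension with group $G$. By Krasner's lemma it is defined by an Eisenstein polynomial with coefficients in $\F_q[u]$ for some $q$. After enlarging $q$, this polynomial defines a Galois extension of $\F_q((u))$ with group $G$.
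\end{proof}

We use the following theorem of Deligne \cite[\S\S2.8 and 3.5]{De}. Let $K$ and $K'$ be complete discretely valued fields with perfect residue fields, such that $\OO_K/\m_K^\nu\simeq\OO_{K'}/\m_{K'}^\nu$. Then the quotients of their absolute Galois groups by the ramification subgroups of upper index $\nu$ are isomorphic, compatibly with the ramification filtrations.

\begin{prop}\label{small}
Let $G$ be a ramification group at $p$. There are a power $q$ of $p$ and an integer $e_0$ with the following property. Every $p$-adic field $K$ with $\F_q\subset k_K$ and $e(K)\geq e_0$ has a totally ramified Galois extension $L$ with group $G$ and $2c(L/K)<e(K)$.
\end{prop}

\begin{proof}
Let $L_0/\F_q((u))$ be given by Lemma \ref{equal}, with different $\m_{L_0}^{\Delta}$. Let $\nu$ be a positive integer larger than all its upper ramification breaks, and put
$$e_0=\max\big(\nu,\ 2\lfloor\Delta/\Card G\rfloor+1\big).$$
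Let $K$ be as in the statement. The base change of $L_0$ to $k_K((u))$ has the same group and the same ramification filtration. Since $e(K)\geq\nu$, we have $\OO_K/\m_K^\nu\simeq k_K[u]/(u^\nu)$. By Deligne's theorem, $K$ has a totally ramified extension $L$ with group $G$ and with this filtration. The filtration determines the different \cite[IV, Proposition 4]{Se1}. Hence $c(L/K)=\lfloor\Delta/\Card G\rfloor$, which is less than $e(K)/2$.
\end{proof}

\begin{theo}\label{local}
Let $x\in\X(\overline{\F}_p)$ and let $G\subset\Aut x$ be a ramification group at $p$. There are a power $q$ of $p$ and an integer $e_0$ with the following property. For every finite extension $K/\Q_p$ with $\F_q\subset k_K$ and $e(K)\geq e_0$, there is a nonempty open subset of $H^\circ(K)$ whose points have geometric reduction $x$ and monodromy group $G$.
\end{theo}

\begin{proof}
Take $q$ and $e_0$ from Proposition \ref{small}, and enlarge $q$ so that $x$ and the elements of $G$ are defined over $\F_q$. Let $L/K$ be the extension given by the proposition. It is totally ramified, so the inclusion $G\subset\Aut x$ is a $\Gal(L/K)$-structure on $x$ over $k_L=k_K$. We conclude by Theorem \ref{lifting}.
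\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
The condition on $G$ is necessary because $\Phi_X$ is a quotient of $I_K$. The converse is Theorem \ref{local} for $\Mbar$ and $\mathcal M_g$. For a tamely ramified field, adjoin $p^{1/e}$ to the unramified extension of $\Q_p$ with residue field $\F_q$, where $e\geq e_0$ is prime to $p$.
\end{proof}

\begin{ex}
The stabilizer of a point on a smooth curve in characteristic $p$ is a ramification group at $p$. So it is the monodromy group of a curve with potentially good reduction. For the Hermitian curve $y^r+y=x^{r+1}$, where $r\geq3$ is a power of $p$, we obtain curves of genus $g=r(r-1)/2$ whose monodromy group has order $r^3(r^2-1)$. This exceeds the Hurwitz bound $84(g-1)$, so these groups act faithfully on no curve of genus $g$ in characteristic $0$. The theorem applies in the same way to the Suzuki and Ree curves.
\end{ex}

\section{Existence of curves with prescribed $d(X)$}\label{s4}

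We use the following case of \cite[Théorème 1.3]{MB}. Let $E$ be a number field and $S$ a finite set of finite places of $E$. Let $V$ be a smooth quasi-projective scheme over the ring of $S$-integers of $E$, with nonempty fibers and geometrically irreducible generic fiber. Let $\Omega_v\subset V(E_v)$ be nonempty open sets for $v\in S$. Then there are a finite extension $F/E$, in which the places of $S$ split completely, and a point of $V$ over the $S$-integers of $F$ whose image under every $E$-embedding $F\to E_v$ lies in $\Omega_v$.

\begin{theo}\label{grunwald}
Let $E$ be a number field and let $p_1,\dots,p_s$ be prime numbers, not necessarily distinct. For each $i$ let $x_i\in\X(\overline{\F}_{p_i})$, and let $G_i\subset\Aut x_i$ be a ramification group at $p_i$. There are a finite extension $F/E$, disjoint nonempty sets $S_i$ of places of $F$ above $p_i$, and a point $\xi\in\U(F)$ such that:
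\begin{itemize}
\item[$(i)$] at every place of $S_i$, the point $\xi$ has geometric reduction $x_i$ and monodromy group $G_i$;
\item[$(ii)$] at every other finite place $w$, it extends to a point of $\U(\OO_{F_w})$.
\end{itemize}
In particular $d(\xi)=\lcm_i\Card G_i$.
\end{theo}

\begin{proof}
Adjoin to $E$ suitable roots of unity and roots of the $p_i$. We may then assume that every completion of $E$ above $p_i$ satisfies the conditions of Theorem \ref{local} for $(x_i,G_i)$. These conditions are preserved by finite extensions. After a further extension we may therefore choose pairwise distinct places $v_i\mid p_i$ of $E$.

Theorem \ref{local} provides nonempty open sets $\Omega_{v_i}\subset H^\circ(E_{v_i})$. Apply Moret-Bailly's theorem to $H^\circ$ with $S=\{v_1,\dots,v_s\}$, and let $S_i$ be the set of places of $F$ above $v_i$. The image $\xi$ of the resulting point satisfies $(i)$ and $(ii)$. The value of $d(\xi)$ follows from Proposition \ref{lcm}.
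\end{proof}

An $\ell$-group is a ramification group at $\ell$, but in general not at other primes. So we need to move it to characteristic $\ell$.

\begin{lem}\label{move}
Let $\ell$ be a prime and let $P$ be an $\ell$-group acting faithfully on a geometric point of $\X$. Then $P$ acts faithfully on a point of $\X(\overline{\F}_\ell)$.
\end{lem}

\begin{proof}
A point over a field, together with an action of $P$, is defined over a finitely generated subring. By (B) the action remains faithful at every point of the spectrum of this subring. Specializing at a closed point, we may assume that $P$ acts faithfully on $x\in\X(k)$, with $k$ finite of characteristic $p$. If $p=\ell$ we are done.

Otherwise let $P$ act trivially on the fraction field $L$ of $W(k)$. Apply Lemmas \ref{coord} and \ref{average} with $a=0$ and $\theta=1$, for which $\tau=\Card P$ is a unit. This lifts $x$ and its action to $W(k)$. Spread out again and specialize at a closed point of the fiber over $\Q$. We obtain a faithful action of $P$ on a point over a number field. By properness and (A), the point and the action extend to the ring of integers of a finite extension of $\Q_\ell$. The action on the special fiber is faithful by (B).
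\end{proof}

\begin{proof}[Proof of Theorem \ref{stacks}]
Every $d(\xi)$ divides $\mu(\X)$ by Proposition \ref{lcm}. Conversely, let $d$ divide $\mu(\X)$, and let $\ell^a$ be the exact power of a prime $\ell\mid d$ in $d$. By Sylow's theorem, some geometric point of $\X$ has a group of automorphisms of order $\ell^a$. By Lemma \ref{move} we may take this point over $\overline{\F}_\ell$. Applying Theorem \ref{grunwald} to these groups, for all $\ell\mid d$, gives a point $\xi$ of $\U$ with $d(\xi)=d$.
\end{proof}

It remains to compute $\mu(\Mbar)$.

\begin{lem}\label{trees}
For every $g\geq2$ and every prime $p$, there is a stable curve of genus $g$ over $\overline{\F}_p$ on which a group of order $p^{r(g,p)}$ acts faithfully.
\end{lem}

\begin{proof}
We start with a smooth curve $T_0$ of genus $h$, marked at its unique point at infinity, and a $p$-group $P_0$ of automorphisms fixing that point.
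\begin{itemize}
\item For $p$ odd, $T_0$ is the curve $y^2=x^p-x$, so $h=(p-1)/2$. The group $P_0$ has order $p$ and is generated by $x\mapsto x+1$.
\item For $p=2$, $T_0$ is the elliptic curve $y^2+y=x^3$, so $h=1$. Its automorphism group has order $24$, and $P_0$ is the quaternion subgroup of order $8$.
\end{itemize}
Define pointed nodal curves $T_i$ inductively. To obtain $T_{i+1}$, take $\PP^1$, attach a copy of $T_i$ by its marked point at each point of $\F_p$, and mark the point $\infty$. The group $P_{i+1}=P_i\wr\Z/p\Z$ acts on $T_{i+1}$ and fixes the marked point, the factor $\Z/p\Z$ acting on $\PP^1$ by translations. By induction, $T_i$ has arithmetic genus $p^ih$, the group $P_i$ acts faithfully on the disjoint union of the $p^i$ copies of $T_0$ in $T_i$, and
$$\Card P_i=(\Card P_0)^{p^i}\,p^{(p^i-1)/(p-1)}.$$

Let $n=\lfloor g/h\rfloor$ and write $n=\sum_ia_ip^i$ in base $p$. At distinct points of a projective line, attach $a_i$ copies of $T_i$ for every $i$, and $g-nh$ elliptic curves. The result is a connected nodal curve of arithmetic genus $g$. The group $P=\prod_iP_i^{a_i}$ acts on it, and hence on its stabilization $Y$. Stabilization contracts only rational components, so $P$ acts faithfully on $Y$. By Legendre's formula,
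$$\Card P=(\Card P_0)^n\,p^{\sum_{i\geq1}\lfloor n/p^i\rfloor}.$$

For $p$ odd we have $n=\lfloor2g/(p-1)\rfloor$, and the exponent of $p$ is $\sum_{i\geq0}\lfloor n/p^i\rfloor=r(g,p)$. For $p=2$ we have $n=g$, and the exponent is $3g+\sum_{i\geq1}\lfloor g/2^i\rfloor=r(g,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Let $X$ be a curve of genus $g$ over a number field, with Jacobian $A$. By \cite[Theorem 2.4]{DM}, the curve $X$ has stable reduction over an extension if and only if $A$ has semi-stable reduction over it. So $d(X)=d(A)$, and this divides $M(2g)$ by \cite[Corollary 2.6]{Ph1}.

Conversely, let $d$ divide $M(2g)$. For each prime $p\mid d$, Lemma \ref{trees} gives a stable curve $Y_p$ of genus $g$ over $\overline{\F}_p$ and a subgroup $G_p\subset\Aut Y_p$ whose order is the $p$-part of $d$. Apply Theorem \ref{grunwald} to these pairs, with $\X=\Mbar$ and $\U=\mathcal M_g$. It yields a smooth curve $X$ over a finite extension of $E$, with $d(X)=d$ and with good reduction at all places not dividing $d$.
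\end{proof}

Comparing Theorems \ref{degree} and \ref{stacks} gives the equality $\mu(\Mbar)=M(2g)$ stated in the introduction.

\end{document}
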